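\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Deformations of wonderful compactifications]{Wonderful compactifications of hyperplane arrangements under complex deformation}
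\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an essential hyperplane arrangement in $\BP^d$, De Concini and Procesi attached a smooth rational variety by blowing up all intersections of the hyperplanes. For $d\geq 3$ we determine all compact complex manifolds, K\"ahler or not, that are deformation equivalent to this variety: they come from the arrangements in the same connected component of the realization space of the matroid. We also prove that $\Mb_{0,n}$ is globally rigid if and only if $n\neq 5$, and that every projective manifold of dimension at least three has a smooth birational model for which Siu's nondeformability problem has a positive answer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a {\em smooth family} we mean a proper holomorphic submersion $\pi:\sX\to\Delta$ onto a disk, with connected fibers $\sX_t$. No K\"ahler condition is imposed. Two compact complex manifolds are {\em deformation equivalent} if they are linked by a finite chain of smooth families. A manifold $S$ is {\em globally rigid} if every manifold deformation equivalent to it is isomorphic to it. It is {\em nondeformable} if $\sX_0\simeq S$ for every smooth family with $\sX_t\simeq S$ for all $t\neq0$. See \cite{BC} for a comparison of the various notions of rigidity.

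The problem of describing the whole deformation class of a given manifold goes back to Kodaira and Spencer \cite{KS}. Small deformations are governed by the cohomology of the tangent bundle, but this cohomology does not control limits. Siu's nondeformability problem (see \cite[Question 1.1]{Li26}) is the isotrivial case of the question. It was recently answered positively by M.-L. Li \cite{Li26} for all Moishezon manifolds of nonnegative Kodaira dimension.

For uniruled manifolds the answer depends on the manifold. Projective spaces and quadrics of dimension at least three are nondeformable, by theorems of Siu \cite{Siu} and Hwang \cite{Hw}. Hwang and Mok \cite{HM} treated all irreducible Hermitian symmetric spaces of compact type when the limit is K\"ahler. These results concern Picard number one. In higher Picard number two simple phenomena produce new limits. A fibration over $\BP^1$ can acquire a fixed divisor, as when $\BP^1\times\BP^1$ specializes to a Hirzebruch surface. The centers of a blowup can also move into special position, as when three points of $\BP^2$ become collinear.

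We study a class of rational manifolds for which one might expect both phenomena. Let $\sA$ be an essential arrangement of hyperplanes in $\BP^d$, with matroid $M$. Its {\em wonderful compactification} $W(\sA)$ is obtained by blowing up all intersections of hyperplanes of $\sA$ in order of increasing dimension; this is the maximal model of \cite{dCP}. The arrangements with matroid $M$ form a quasi-projective variety $R(M)$, the {\em realization space} of $M$. Our main result is that neither phenomenon occurs once $d\geq3$.

\begin{thm}\label{t.main}
Let $\sA$ be an essential hyperplane arrangement in $\BP^d$ with matroid $M$, where $d\geq3$. A compact complex manifold is deformation equivalent to $W(\sA)$ if and only if it is isomorphic to $W(\sA')$ for some $\sA'$ in the connected component of $R(M)$ containing $\sA$.
\end{thm}

In particular all these manifolds are projective. If $\sA$ is determined by its matroid up to projective equivalence, then $W(\sA)$ is globally rigid. This applies to the coordinate arrangement, so the permutohedral varieties of dimension at least three are globally rigid. In general, realization spaces are arbitrarily complicated by Mn\"ev's theorem \cite{Mn}. Vakil \cite{Va} used this to study local deformation spaces, and Theorem \ref{t.main} shows that realization spaces also parametrize entire deformation classes. The theorem fails for $d=2$ (Remark \ref{r.surfaces}).

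The method also applies to the moduli space $\Mb_{0,n}$ of stable pointed rational curves, which is the minimal wonderful model of the braid arrangement. Confirming a prediction of Kapranov, Hacking \cite{Ha} proved that the moduli stacks of stable curves have no infinitesimal deformations; see \cite{FM} for genus zero over arbitrary fields. In genus zero we obtain the global statement.

\begin{thm}\label{t.M0n}
The manifold $\Mb_{0,n}$ is globally rigid if and only if $n\neq5$.
\end{thm}

Passing to finite covers of $\Mb_{0,n}$, we find that in dimension at least three there is no birational obstruction to a positive answer to Siu's problem.

\begin{thm}\label{t.birational}
For every projective manifold $V$ of dimension at least three there is a birational morphism $S\to V$ from a nondeformable projective manifold $S$.
\end{thm}

All three results rest on a criterion for a fibration over $\BP^1$ to survive in the limit. For K\"ahler manifolds, fibrations over curves of genus at least two survive for topological reasons, by results of Siu, Beauville and Catanese (see \cite{Ca}). Over $\BP^1$ we use the negativity of a reducible fiber instead.

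\begin{thm}\label{t.pencil}
Let $\pi:\sX\to\Delta$ be a smooth family of relative dimension $d\geq3$ with $\sX_t$ projective for $t\neq0$. Let $u$ be a meromorphic function on $\sX$ with the following properties.
\begin{itemize}
\item[(a)] On $\sX\setminus\sX_0$ it is a holomorphic map to $\BP^1$, whose restriction to each $\sX_t$ is surjective with connected fibers.
\item[(b)] Its zero divisor on $\sX\setminus\sX_0$ is a sum $\sD_1+\dots+\sD_k$ of effective divisors such that $\sO(-\sD_i)$ is big on every irreducible component of $\sD_i\cap\sX_t$, for all $i$ and all $t\neq0$.
\end{itemize}
Then some M\"obius transformation, with coefficients holomorphic in $t$ and invertible for $t\neq0$, turns $u$ into a holomorphic map $\sX\to\BP^1$.
\end{thm}

Here is an outline of the argument. After the right M\"obius transformation, the base locus of $u$ is a divisor in $\sX_0$. Its cohomology class $z$ can be transported to the nearby fibers, which are projective, and we study it there. Zariski's lemma on fibered surfaces shows that $-z$ is nef on the fibers of $u$ (Lemma \ref{l.nef}). A computation with supports gives $z\cdot[\sD_i]^2=0$ (Lemma \ref{l.square}). Since the conormal bundles are big, these two facts force $z$ to be numerically trivial on the fibers of $u$. The equality case of Zariski's lemma then shows that the base locus is empty.

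The variety $W(\sA)$ is embedded in a product of projective lines by the ratios of the linear forms defining $\sA$, and Theorem \ref{t.pencil} applies to each ratio. It remains to exclude that the fibers over $0$ and $\infty$ merge in the limit. This does happen for surfaces. In higher dimension we rule it out with a linear relation between four curve classes on the permutohedral threefold (Lemma \ref{l.relation} and Proposition \ref{p.separation}). The limit arrangement can then be read off from the extended ratios.

We use the theorem that a smooth limit of Moishezon manifolds is Moishezon (Theorem \ref{t.limit}(i)). It is not needed if all fibers are assumed to be Moishezon from the start. Our method requires fibrations over $\BP^1$, so it gives no information in Picard number one.

Section 2 collects what we need about wonderful compactifications and Moishezon families. Section 3 contains the proof of Theorem \ref{t.pencil} and the separation of zeros and poles. Theorem \ref{t.main} is proved in Section 4, and Theorems \ref{t.M0n} and \ref{t.birational} in Section 5.

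\medskip
{\em Convention:} Cohomology has rational coefficients unless stated otherwise. For a smooth family we identify the rings $H^*(\sX)$ and $H^*(\sX_t)$ by restriction, and we put $\sX^*=\sX\setminus\sX_0$. The class of a divisor $\sD$ in $H^2$ is denoted by $[\sD]$.

\section{Wonderful compactifications and Moishezon families}

\subsection{Wonderful compactifications of hyperplane arrangements}

An essential arrangement $\sA$ in $\BP^d$ is given by finitely many pairwise non-proportional linear forms $\ell_e$, $e\in E$, that span $(\C^{d+1})^*$. Its matroid $M$ records which subsets of $E$ index bases. A {\em flat} is a subset $F\subset E$ containing every $e$ for which $\ell_e$ lies in the span of $\{\ell_f\}_{f\in F}$.

We recall some facts from \cite{dCP}. The variety $W=W(\sA)$ is the closure of the complement of $\sA$ in $\prod_F\BP^{|F|-1}$. Here $F$ runs over the nonempty flats, and the map to the factor indexed by $F$ is $(\ell_e)_{e\in F}$. It is smooth, and it equals the iterated blowup described in the introduction. The boundary is a simple normal crossing divisor whose components $D_F$ are indexed by the flats $F\neq\emptyset,E$. Two components $D_F,D_G$ meet if and only if $F$ and $G$ are comparable under inclusion. The pull-back of the hyperplane $\{\ell_e=0\}$ is $\sum_{F\ni e}D_F$.

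For $e\neq f$ put $u_{ef}=\ell_e/\ell_f$. Then
\begin{equation}\label{e.div}
\Div(u_{ef})=\sum_{e\in F,\ f\notin F}D_F-\sum_{f\in F,\ e\notin F}D_F .
\end{equation}
The two sums have disjoint supports, so $u_{ef}$ is a morphism $W\to\BP^1$. Its general fiber is birational to a hyperplane, hence all its fibers are connected. We write $L_{ef}\in H^2(W)$ for the class of a fiber.

\begin{lem}\label{l.W}
{\rm (i)} The morphism $(u_{ef})_{e\neq f}:W\to\prod\BP^1$ is a closed embedding.

{\rm (ii)} The conormal bundle of each $D_F$ is nef and big.

{\rm (iii)} If $d\geq3$, then $h^0(W,\sO(D_F))=1$ and $H^1(W,\sO(D_F))=0$.
\end{lem}

\begin{proof}
(i) Let $\Gamma$ be the image, let $y\in\Gamma$, and let $F$ be a nonempty flat. Write $y$ as the limit of a sequence in the complement of $\sA$. Along a subsequence, one index $f\in F$ maximizes $|\ell_f|$. Then the $u_{ef}$ with $e\in F$ are all finite at $y$, so the map $(\ell_e)_{e\in F}$ is regular on $\Gamma$ near $y$. This gives an inverse morphism $\Gamma\to W$.

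(ii) For $e\in F$ and $f\notin F$, formula \eqref{e.div} shows that $u_{ef}$ induces a nonzero section of $\sO(-D_F)|_{D_F}$. Let $x\in D_F$. The flats $G$ with $x\in D_G$, together with $\emptyset$ and $E$, form a chain. Let $F^-\subsetneq F\subsetneq F^+$ be the neighbors of $F$ in this chain. If $e\in F\setminus F^-$ and $f\in F^+\setminus F$, then $u_{ef}$ is a local equation of $D_F$ at $x$. So these sections generate the conormal bundle.

Their ratios include all $u_{ee'}$ with $e,e'\in F$ and all $u_{ff'}$ with $f,f'\notin F$. The remaining maps in (i) are constant on $D_F$. Hence the ratios generate the function field of $D_F$, and the conormal bundle is big.

(iii) Since $\dim D_F\geq2$, part (ii) and Kawamata--Viehweg vanishing give $H^i(D_F,\sO(D_F)|_{D_F})=0$ for $i=0,1$. Also $H^1(W,\sO)=0$, as $W$ is rational.
\end{proof}

\subsection{A relation on the permutohedral threefold}

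Let $\Pi$ be the wonderful compactification of the four coordinate planes in $\BP^3$. Its boundary divisors $D_I$ are indexed by the nonempty proper subsets $I$ of $\{1,2,3,4\}$. We abbreviate $\{1,2\}$ to $12$, and so on. For $\{i,j,k,l\}=\{1,2,3,4\}$ define
$$\gamma_{ij}=L_{ij}\cdot([D_{ij}]-[D_{kl}])\in H^4(\Pi).$$

\begin{lem}\label{l.relation}
We have $\gamma_{12}+\gamma_{34}=\gamma_{13}+\gamma_{24}$ and $\gamma_{12}\cdot([D_{12}]-[D_{34}])=-2$.
\end{lem}

\begin{proof}
A general fiber of $u_{12}$ is the blowup of a plane at three non-collinear points. It is disjoint from $D_I$ if $I$ contains exactly one of $1,2$. The other six divisors cut out its hexagon of $(-1)$-curves, in the cyclic order $12,\ 123,\ 3,\ 34,\ 4,\ 124$. Therefore
$$\gamma_{12}\cdot[D_I]=\begin{cases}-1& I=12,\ 3,\ 4,\\ \phantom{-}1& I=34,\ 123,\ 124,\\ \phantom{-}0&\text{otherwise.}\end{cases}$$
This gives the second claim. It also shows that $(\gamma_{12}+\gamma_{34})\cdot[D_I]=|I|-2$ for every $I$. By symmetry the same holds for $\gamma_{13}+\gamma_{24}$. The classes $[D_I]$ span $H^2(\Pi)$, so the first claim follows from Poincar\'e duality.
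\end{proof}

\subsection{Moishezon families}

\begin{thm}\label{t.limit}
Let $\pi:\sX\to\Delta$ be a smooth family.

{\rm (i)} If $\sX_t$ is Moishezon for all $t\neq0$, then so is $\sX_0$.

{\rm (ii)} If all fibers are Moishezon, then after shrinking $\Delta$ around $0$ there is a proper modification $p:\sY\to\sX$ over $\Delta$, where $\sY$ is a closed submanifold of some $\BP^N\times\Delta$.
\end{thm}

For (i) see Popovici \cite{Po}, Rao's theorem as recalled in \cite[Theorem 2.1]{Li26}, and, for projective fibers, \cite[Theorem 1.5]{Li24}. Part (ii) is Koll\'ar's \cite[Corollary 22]{Ko} combined with Hironaka's Chow lemma; see \cite[(1.5)]{Fu}.

\begin{lem}\label{l.Pic}
Suppose that one fiber $\sX_{t_0}$ of a smooth family is projective and satisfies $H^1(\sX_{t_0},\sO)=H^2(\sX_{t_0},\sO)=0$. Then the first Chern class gives isomorphisms $\Pic(\sX)\simeq H^2(\sX,\Z)$ and $\Pic(\sX_t)\simeq H^2(\sX_t,\Z)$ for all $t$.
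\end{lem}

\begin{proof}
Let $T\subset\Delta$ be the set where $H^1(\sX_t,\sO)=H^2(\sX_t,\sO)=0$. By Grauert's semicontinuity theorem its complement is discrete, so $T$ is connected. As $T$ is Stein, $H^i(\pi^{-1}(T),\sO)=0$ for $i=1,2$. By the exponential sequence it suffices to show that $T=\Delta$.

An ample line bundle on $\sX_{t_0}$ extends to a line bundle $\sL$ on $\pi^{-1}(T)$. For large $k$ the rank of $\pi_*\sL^k$ is $h^0(\sX_{t_0},\sL^k)$. By semicontinuity, $\sL$ is then big on $\sX_t$ for every $t\in T$. So these fibers are Moishezon, and by Theorem \ref{t.limit}(i) all fibers are. On a Moishezon manifold $\sum_{p+q=k}h^{p,q}=b_k$. Since each $h^{p,q}$ is upper semicontinuous, it is constant in $t$. Hence $T=\Delta$.
\end{proof}

\section{Invariance of fibrations over the projective line}

In this section $\pi:\sX\to\Delta$ is a smooth family of relative dimension $d\geq3$, and $\sX_t$ is projective for $t\neq0$.

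\subsection{Intersections supported on the central fiber}

Let $s$ be a section of a line bundle on $\sX$. Pulling back the Thom class by $s$ gives a class $\cl(s)\in H^2_{\{s=0\}}(\sX)$ in cohomology with supports. This class commutes with pull-backs, it is additive under products of sections, and it maps to the first Chern class in $H^2(\sX)$. Since $\pi$ is a proper submersion, the Thom isomorphism says that
$$H^k(\sX)\longrightarrow H^{k+2}_{\sX_0}(\sX),\qquad y\longmapsto y\cup\cl(t),$$
is bijective.

Let $\sD=\Div(s)$ and $\sD'=\Div(s')$ be effective divisors with $\sD\cap\sD'\subset\sX_0$. We define $z(\sD,\sD')\in H^2(\sX)$ by
\begin{equation}\label{e.z}
\cl(s)\cup\cl(s')=z(\sD,\sD')\cup\cl(t)\quad\text{in }H^4_{\sX_0}(\sX).
\end{equation}

\begin{lem}\label{l.z}
{\rm (i)} The class $z(\sD,\sD')$ is symmetric and additive in each argument. It vanishes if $\sD\cap\sD'=\emptyset$, and $z(\sD,\sX_0)=[\sD]$.

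{\rm (ii)} It is unchanged if $(s,s')$ is replaced by its image under an automorphism of the vector bundle $\sO(\sD)\oplus\sO(\sD')$.

{\rm (iii)} If also $\sD''\cap\sD'\subset\sX_0$, then $[\sD'']\cdot z(\sD,\sD')=[\sD]\cdot z(\sD'',\sD')$.
\end{lem}

\begin{proof}
Part (i) follows from the definition. For (ii), the left side of \eqref{e.z} is the pull-back by $(s,s')$ of the Thom class of $\sO(\sD)\oplus\sO(\sD')$, and automorphisms preserve the Thom class. For (iii), let $\sD''=\Div(s'')$. The product of either side with $\cl(t)$ is the image of $\cl(s)\cup\cl(s')\cup\cl(s'')$ in $H^6_{\sX_0}(\sX)$.
\end{proof}

\subsection{Extension of fibrations}\label{s.extension}

Let $u$ be a meromorphic function satisfying condition (a) of Theorem \ref{t.pencil}. Write $u=s/s'$, where $s,s'$ are sections of a line bundle $\sL$ on $\sX$ without common zeros on $\sX^*$. Put $L=c_1(\sL)$.

Let $\sV\subset\pi_*\sL$ be the saturation of the subsheaf generated by $s$ and $s'$. We call $\sV$ the {\em pencil of $u$}. It is free of rank two, and $s,s'$ form a basis away from $0$. A section of $\sV$ is {\em primitive} if it belongs to a basis over $\Delta$. Each of $s,s'$ is a power of $t$ times a primitive section.

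Let $(a,b)$ be a basis of $\sV$. The fibers of $\pi_*\sL$ inject into the spaces $H^0(\sX_t,\sL)$ and $\sV$ is saturated, so $a$ and $b$ are linearly independent on every fiber, including $\sX_0$. The {\em base locus} $Z=\{a=b=0\}$ lies in $\sX_0$. By Lemma \ref{l.z}(ii), the class
$$z=z(\Div a,\Div b)$$
does not depend on the basis. Theorem \ref{t.pencil} amounts to the statement that $Z$ is empty, for then $a/b$ is the required map. We may therefore shrink $\Delta$ freely, and we fix $p:\sY\to\sX$ as in Theorem \ref{t.limit}(ii).

\begin{lem}\label{l.surface}
Let $(a,b)$ be a basis of $\sV$. Let $\nu:\Sigma\to\sX$ be a holomorphic map from a smooth connected surface such that $\pi\circ\nu$ is proper and surjective and $\nu^*a=0$. Then $G=\Div(\nu^*b)$ is supported on $\Sigma_0$, and
$$z\cdot\nu_*[\Sigma_t]=G^2\leq0 .$$
The inequality is strict if $\Sigma_0$ is connected, $G\neq0$, and $G$ omits a component of $\Sigma_0$.
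\end{lem}

\begin{proof}
The support of $G$ is $\nu^{-1}(Z)\subset\Sigma_0$. Pull back \eqref{e.z} to $H^4_{\Sigma_0}(\Sigma)$ and integrate, which is possible because $\Sigma_0$ is compact. We get $\nu^*L\cdot G=\nu^*z\cdot\Sigma_0$. The left side is $G^2$, since $\nu^*\sL\simeq\sO(G)$. The right side is $z\cdot\nu_*[\Sigma_t]$. The remaining assertions are Zariski's lemma \cite[Lemma III.8.2]{BHPV}, applied to the Stein factorization of $\Sigma\to\Delta$.
\end{proof}

\begin{lem}\label{l.nef}
Let $a$ be a primitive section of $\sV$. For all $t$ outside a countable set, $z\cdot C\leq0$ for every irreducible curve $C\subset\sX_t\cap\{a=0\}$.
\end{lem}

\begin{proof}
Put $\sG=p^{-1}(\{a=0\})\subset\BP^N\times\Delta$. The relative Hilbert space of $\sG\to\Delta$ has countably many irreducible components, each projective over $\Delta$. Take $t$ outside the images of those components that do not dominate $\Delta$.

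Choose an integral curve $C'\subset\sG_t$ mapping onto $C$. Its Hilbert point lies on a component dominating $\Delta$. Cutting this component by general hyperplanes through the point, we find an irreducible curve through the point that dominates $\Delta$. Let $B$ be its normalization. The universal curve over $B$ is flat and has the integral curve $C'$ as a fiber, so it is an irreducible surface. Let $\Sigma$ be a resolution of this surface and $\nu:\Sigma\to\sX$ the induced map. Then $\nu^*a=0$, and $\nu_*[\Sigma_t]$ is a positive multiple of $[C]$ in $H_2(\sX)$. Apply Lemma \ref{l.surface}.
\end{proof}

\begin{lem}\label{l.strict}
Suppose that $Z\neq\emptyset$. Then there is a primitive section $c$ of $\sV$ such that, for all small $t\neq0$, the divisor $\sX_t\cap\{c=0\}$ is smooth and connected and contains a curve $C$ with $z\cdot C<0$.
\end{lem}

\begin{proof}
Let $(a,b)$ be a basis and fix $t_1\neq0$. Put $c=a+\lambda b$ with $\lambda\in\C$, and $\sF=\Div(c)$. By (a), the fiber $\sF_{t_1}$ is smooth and connected for all but finitely many $\lambda$. Since $a/b$ is not constant on $\sX_0$, we can choose such a $\lambda$ for which $\sF_0$ contains a point where $b\neq0$. The divisor $\sF$ contains no fiber of $\pi$, and outside a discrete subset of $\Delta$ it is smooth over $\Delta$ with connected fibers. In particular it is irreducible. It contains $Z$.

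The modification $p$ is an isomorphism outside a subset of codimension at least two in $\sX$. Resolve the strict transform of $\sF$ and shrink $\Delta$. This gives a modification $\sF'\to\sF$, where $\sF'$ is a closed submanifold of some $\BP^{N'}\times\Delta$, the fiber $\sF'_0$ has simple normal crossing support, and the other fibers are smooth and connected. The divisor of $b$ on $\sF'$ is supported on $\sF'_0$. It is nonzero because $Z\neq\emptyset$, and it omits a component of $\sF'_0$ by the choice of $\lambda$.

Let $\Lambda\subset\BP^{N'}$ be a general linear subspace of codimension $d-2$, and put $\Sigma=\sF'\cap(\Lambda\times\Delta)$. After shrinking $\Delta$ again, $\Sigma$ is a smooth surface with connected fibers, by the theorems of Bertini and Lefschetz. It meets each component of $\sF'_0$ in a curve that has no component in common with the others. Lemma \ref{l.surface}, applied to the basis $(c,b)$, shows that $z$ has negative degree on the image of $\Sigma_t$, which lies in $\sF_t$.
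\end{proof}

Now assume condition (b) as well. Each $\sD_i$ is supported on the divisor of $u$, so it extends to a divisor on $\sX$ not containing $\sX_0$, still denoted by $\sD_i$. We have $\sum\sD_i=\Div(a)$ for a primitive section $a$, which we complete to a basis $(a,b)$.

\begin{lem}\label{l.square}
For every $i$ we have $z\cdot[\sD_i]^2=0$ in $H^6(\sX)$.
\end{lem}

\begin{proof}
Lemma \ref{l.z}(iii) gives $[\sD_i]\cdot z=L\cdot z(\sD_i,\Div b)$. Moreover $[\sD_i]\cdot L=0$, because $\sD_i$ and $\Div(b)$ are disjoint on $\sX_t$ for $t\neq0$. Multiply the first identity by $[\sD_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pencil}]
Suppose that $Z\neq\emptyset$, and take $c$ as in Lemma \ref{l.strict}. Choose a small $t\neq0$ for which Lemma \ref{l.nef} holds for both $a$ and $c$. All intersection numbers below are computed on the projective manifold $\sX_t$. Let $A$ be an ample divisor on it, and put $N=-z$ and $D_i=\sD_i|_{\sX_t}$.

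Let $Y$ be an irreducible component of $D_i$. The class $N$ is nef on $Y$. By (b) and Kodaira's lemma, $-mD_i|_Y\sim A|_Y+Q$ for some $m>0$ and some effective divisor $Q$ on $Y$. Since $d\geq3$, we can write
$$m\,N\cdot(-D_i)\cdot A^{d-3}\cdot Y\ \geq\ N\cdot A^{d-2}\cdot Y\ \geq\ 0 .$$
Summing $N\cdot(-D_i)\cdot A^{d-3}\cdot Y$ over the components of $D_i$, with their multiplicities, gives $z\cdot D_i^2\cdot A^{d-3}$. This is zero by Lemma \ref{l.square}. Hence $N\cdot A^{d-2}\cdot Y=0$ for every $Y$. Summing over all $i$ and $Y$, we obtain
$$N\cdot A^{d-2}\cdot L=0 .$$

The smooth connected divisor $F=\sX_t\cap\{c=0\}$ has class $L$, and $N$ is nef on it. Every irreducible curve $C\subset F$ is a component of a complete intersection curve cut out on $F$ by $d-2$ members of a large multiple of $A$. The class $N$ has degree zero on this complete intersection and nonnegative degree on each of its components. Thus $N\cdot C=0$ for all curves $C\subset F$, contrary to Lemma \ref{l.strict}.
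\end{proof}

\subsection{Separation of zeros and poles}

Theorem \ref{t.pencil} allows the zeros and the poles of $u$ to have the same limit in $\sX_0$. The next result excludes this in the situations we need.

\begin{prop}\label{p.separation}
Let $x_1,\dots,x_4$ be nonzero meromorphic sections of a line bundle on $\sX$, and put $u_{ij}=x_i/x_j$. Assume that each $u_{ij}$ with $i\neq j$ satisfies conditions {\rm (a)} and {\rm (b)} of Theorem \ref{t.pencil}, and that $u_{21},u_{31},u_{41}$ are algebraically independent on $\sX_t$ for $t\neq0$. Then for all $i\neq j$ there is an integer $k$ such that $t^ku_{ij}$ is a holomorphic map $\sX\to\BP^1$ which is not constant on $\sX_0$.
\end{prop}

\begin{proof}
By Lemma \ref{l.W}(i), the $u_{ij}$ define a holomorphic map $q:\sX^*\to\Pi$, which is surjective on each fiber. Restricting it to one fiber gives a ring homomorphism $q^*:H^*(\Pi)\to H^*(\sX)$. Let $\sD_I$ be the closure in $\sX$ of the divisor $q^*D_I$, so that $[\sD_I]=q^*[D_I]$. For incomparable $I$ and $J$, write $z(I,J)=z(\sD_I,\sD_J)$.

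Say that $I$ {\em separates} $i$ and $j$ if it contains exactly one of them. In that case $\sD_I$ lies in the divisor of a primitive section $a$ of the pencil of $u_{ij}$. Complete $a$ to a basis $(a,b)$. By the proof of Theorem \ref{t.pencil} this pencil has no base point, so $\Div(b)$ is disjoint from $\sD_I$. Its class is $q^*L_{ij}$. Lemma \ref{l.z}(i) and (iii) now give
\begin{equation}\label{e.kill}
q^*L_{ij}\cdot z(I,J)=0\quad\text{if $I$ or $J$ separates $i$ and $j$.}
\end{equation}

By symmetry it suffices to treat $u_{13}$. Write $t^ku_{13}=a/a'$ with $a,a'$ primitive sections of its pencil. By \eqref{e.div},
\begin{align*}
\Div(a)&=\sD_1+\sD_{12}+\sD_{14}+\sD_{124},\\
\Div(a')&=\sD_3+\sD_{23}+\sD_{34}+\sD_{234}.
\end{align*}
Let $m\geq0$ be the vanishing order of $a\wedge a'$ at $t=0$. We must show that $m=0$, since then $(a,a')$ is a basis.

There is a basis $(a,b)$ with $a'=fa+t^mb$ for some $f\in\sO(\Delta)$. The section $a$ is divisible by the equation of $\sD_{12}$, and $b$ has no zero on $\sD_{12}$. By Lemma \ref{l.z}(ii) and (i),
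$$z(\sD_{12},\Div a')=z(\sD_{12},\Div(t^mb))=m[\sD_{12}].$$
In the same way $z(\Div a,\sD_{34})=m[\sD_{34}]$. We expand both identities and subtract. The term $z(12,34)$ cancels, leaving
\begin{equation}\label{e.six}
\begin{split}
m([\sD_{12}]-[\sD_{34}])={}&z(12,23)+z(12,234)-z(1,34)-z(14,34)\\
&+z(12,3)-z(124,34).
\end{split}
\end{equation}

We claim that $q^*\gamma_{12}$ annihilates each term on the right. The sets $23$, $234$, $1$ and $14$ separate $1$ and $2$. By \eqref{e.kill}, the first four terms are therefore annihilated by $q^*L_{12}$, which divides $q^*\gamma_{12}$. Again by \eqref{e.kill}, the last two terms are annihilated by each of $q^*L_{13}$, $q^*L_{24}$ and $q^*L_{34}$. Since $\gamma_{12}=\gamma_{13}+\gamma_{24}-\gamma_{34}$ by Lemma \ref{l.relation}, the claim follows.

Multiplying \eqref{e.six} by $q^*\gamma_{12}$ and using Lemma \ref{l.relation} once more, we get $-2m\,q^*[\mathrm{pt}]=0$. But $q^*[\mathrm{pt}]$ is the class of a general fiber of $\sX_t\to\Pi$, which is nonzero because $\sX_t$ is projective. Hence $m=0$.
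\end{proof}

\begin{rmk}\label{r.surfaces}
(i) Both steps fail for surfaces. Blow up four general points of $\BP^2$ and let three of them become collinear. The pencil of conics through the four points has a fiber consisting of two $(-1)$-curves, yet it acquires a fixed component. Next blow up three general points and let them become collinear. The three pencils of lines extend, but in each of them the two reducible fibers merge. The limit contains a $(-2)$-curve, so Theorem \ref{t.main} fails for the coordinate arrangement in $\BP^2$.

(ii) Smoothness of the limit is essential in Proposition \ref{p.separation}. Permutohedral varieties have singular degenerations in which the torus degenerates to a vector group \cite{Za}, and there the zeros and poles do merge.
\end{rmk}

\section{Deformations of wonderful compactifications}

Let $\pi:\sX\to\Delta$ be a smooth family with $\sX_{t_0}=W=W(\sA)$, where $\sA$ is an essential arrangement in $\BP^d$ with matroid $M$ and $d\geq3$.

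\subsection{Extension of the boundary divisors}

By Lemma \ref{l.Pic}, each $\sO(D_F)$ extends to a line bundle $\sL_F$ on $\sX$. By Lemma \ref{l.W}(iii) and base change, $\pi_*\sL_F$ is free of rank one. Let $\sigma_F$ be a generator and put $\sD_F=\Div(\sigma_F)$. This divisor contains no fiber of $\pi$, and it restricts to $D_F$ on $W$.

Let $\sH$ be the extension to $\sX$ of the pull-back of $\sO_{\BP^d}(1)$. Since $h^0(W,\sH)=d+1$ and $H^1(W,\sH)=0$, the sheaf $\pi_*\sH$ is free of rank $d+1$. By Lemma \ref{l.Pic} we may regard
$$x_e=\prod_{F\ni e}\sigma_F\qquad(e\in E)$$
as sections of $\sH$, and we scale them so that $x_e|_W=\ell_e$. We now write $u_{ef}$ for the meromorphic function $x_e/x_f$ on $\sX$. Its divisor is given by \eqref{e.div} with $\sD_F$ in place of $D_F$.

\subsection{Recovering the arrangement}

\begin{prop}\label{p.recover}
Let $U\subset\Delta$ be a connected open set containing $t_0$ such that every $u_{ef}$ is a holomorphic map $\pi^{-1}(U)\to\BP^1$. Then there is a holomorphic family $(\sA_t)_{t\in U}$ of arrangements with matroid $M$, with $\sA_{t_0}=\sA$, and there are isomorphisms $\sX_t\simeq W(\sA_t)$. These identify $u_{ef}$ and $\sD_F\cap\sX_t$ with the corresponding ratios and boundary divisors of $W(\sA_t)$.
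\end{prop}

\begin{proof}
For a subset $B=\{e_0,\dots,e_d\}$ of $E$, consider
$$h_B=(u_{e_1e_0},\dots,u_{e_de_0}):\sX_t\to(\BP^1)^d .$$
Its degree is independent of $t\in U$. Computing it at $t_0$, we see that it is $1$ if $B$ is a basis of $M$ and $0$ otherwise.

Fix a basis $B_0$. For every $t\in U$ the sections $x_b$, $b\in B_0$, define a bimeromorphic map $\sX_t\dashrightarrow\BP^d$. In particular they are linearly independent on $\sX_t$, so they form a basis of $\pi_*\sH$ over $U$. Write $x_e=\sum_{b\in B_0}c_{eb}(t)x_b$ with $c_{eb}\in\sO(U)$. These expressions define linear forms $\ell_e(t)$ on $\BP^d$. The forms indexed by $B$ are independent if and only if $h_B$ is dominant, that is, if and only if $B$ is a basis of $M$. So the $\ell_e(t)$ define an arrangement $\sA_t$ with matroid $M$.

As the matroid is constant, the blowups defining $W(\sA_t)$ can be carried out in the family. We obtain a proper submersion $\sW\to U$, embedded in $U\times\prod\BP^1$ by Lemma \ref{l.W}(i). The $u_{ef}$ give a holomorphic map $\Phi:\pi^{-1}(U)\to\sW$ over $U$. Each $\Phi_t$ is bimeromorphic, and $\Phi_{t_0}$ is an isomorphism.

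The Jacobian of $\Phi_t$ is a nonzero section of $K_{\sX_t}\otimes\Phi_t^*K_{\sW_t}^{-1}$. The integral first Chern class of this line bundle is constant in $t$ and vanishes at $t_0$. By Lemma \ref{l.Pic} the line bundle is trivial, so the Jacobian has no zeros. Thus $\Phi_t$ is an isomorphism.

Finally, $\sD_F\cap\sX_t$ and the boundary divisor of $W(\sA_t)$ indexed by $F$ have the same class, as they do at $t_0$. They are equal by Lemma \ref{l.W}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Two points in a connected component of $R(M)$ are joined by a chain of holomorphic disks, and the wonderful compactifications form a smooth family over each disk. This proves one implication. For the other, it suffices to show that the hypothesis of Proposition \ref{p.recover} holds with $U=\Delta$.

Let $T$ be the set of $t\in\Delta$ such that $\sD_F\cap\sD_G\cap\sX_t=\emptyset$ whenever $F$ and $G$ are incomparable. It contains $t_0$, and its complement is analytic by the proper mapping theorem, hence discrete. Over $T$ the zeros and poles of each $u_{ef}$ are disjoint. So Proposition \ref{p.recover} applies with $U=T$.

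Take a point of $\Delta\setminus T$, and restrict the family to a small disk centered there, with coordinate $t$. The fibers over $t\neq0$ are wonderful compactifications. By Proposition \ref{p.recover} and Lemma \ref{l.W}(ii), each $u_{ef}$ satisfies conditions (a) and (b) of Theorem \ref{t.pencil}.

Since $M$ has rank $d+1\geq4$, any two elements $e\neq f$ lie in an independent set of four elements. Proposition \ref{p.separation} applies to the four corresponding sections. Hence $t^ku_{ef}$ is, for some $k$, a holomorphic map to $\BP^1$ that is not constant on the central fiber. The divisor of $u_{ef}$ contains no fiber, so $k=0$. Thus every $u_{ef}$ is a holomorphic map on all of $\sX$.
\end{proof}

\section{Rigidity of $\Mb_{0,n}$ and nondeformable birational models}

\subsection{Finite covers of $\Mb_{0,n}$}

Let $n\geq6$ and $d=n-3$. Placing the last marked point at infinity, we describe a point of $M_{0,n}$ by distinct numbers $p_1,\dots,p_{n-1}$ up to affine transformations. For distinct $i,j,k\leq n-1$, the cross-ratio
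$$r_{ijk}=\frac{p_i-p_k}{p_j-p_k}$$
is a forgetful morphism $\Mb_{0,n}\to\Mb_{0,4}\simeq\BP^1$. Its fibers are connected, and its zero divisor is a sum of boundary divisors. The conormal bundle of a boundary divisor is the exterior product of two cotangent line bundles, and it is nef and big \cite[Section 4]{Ha}.

\begin{thm}\label{t.cover}
Let $S$ be a projective manifold with a finite surjective morphism $\phi:S\to\Mb_{0,n}$, where $n\geq6$. Assume that all the maps $r_{ijk}\circ\phi$ have connected fibers. Then $S$ is nondeformable.
\end{thm}

\begin{proof}
Let $\pi:\sX\to\Delta$ be a smooth family with $\sX_t\simeq S$ for $t\neq0$. By Theorem \ref{t.limit} it is bimeromorphic near $0$ to a projective morphism. For such a family, \cite[Proposition 4.4]{Li26} provides, after shrinking $\Delta$ and a base change $t\mapsto t^N$, a bimeromorphic map $\sX\dashrightarrow S\times\Delta$ over $\Delta$ that is an isomorphism on $\sX^*$. The base change does not alter $\sX_0$. Through this map and $\phi$ we regard the $r_{ijk}$ as meromorphic functions on $\sX$.

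They satisfy condition (a) of Theorem \ref{t.pencil} by assumption. They satisfy (b) with the $\sD_i$ equal to the pull-backs of boundary divisors $\delta$, because each component of $\phi^*\delta$ is finite and surjective over $\delta$. Given $i,j,k$, choose two more indices $l,l'\leq n-1$ so that all five are distinct. This is possible since $n\geq6$. The functions $1,r_{ijk},r_{ljk},r_{l'jk}$ then satisfy the hypotheses of Proposition \ref{p.separation}. So a suitable power of $t$ times $r_{ijk}$ is a holomorphic map to $\BP^1$ that is not constant on $\sX_0$.

We claim that this power is $t^0$. Put $r=r_{ijk}$, and note that
$$r_{ikj}=1-r,\qquad r_{jki}=1-\frac1r .$$
If $r$ vanished along $\sX_0$, then $r_{ikj}$ would restrict to the constant $1$ there, and no power of $t$ times $r_{ikj}$ would be nonconstant on $\sX_0$. If $r$ had a pole along $\sX_0$, the same would apply to $r_{jki}$. Hence all $r_{ijk}$ are holomorphic maps $\sX\to\BP^1$.

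Consider $h=(r_{i21})_{3\leq i\leq n-1}:\sX\to(\BP^1)^d$. It has nonzero degree on $\sX_t$ for $t\neq0$, hence also on $\sX_0$. So $(h,\pi)$ is a local biholomorphism at all points of $\sX_0$ outside a proper analytic subset.

We finish with the Hartogs argument of \cite[Proposition 3.1]{Li26}. The vector field $\partial/\partial t$ of the product $\sX^*\simeq S\times(\Delta\setminus\{0\})$ is mapped by $(h,\pi)$ to the vector field $\partial/\partial t$ of $(\BP^1)^d\times\Delta$. It therefore extends holomorphically outside a subset of codimension at least two in $\sX$, and then to all of $\sX$. Its flow identifies $\sX_0$ with the nearby fibers.
\end{proof}

\subsection{Proofs of Theorems \ref{t.M0n} and \ref{t.birational}}

\begin{proof}[Proof of Theorem \ref{t.M0n}]
For $n=3$ and $n=4$ we have a point and $\BP^1$. The surface $\Mb_{0,5}$ is the blowup of $\BP^2$ at four general points. It is deformation equivalent to a surface containing a $(-2)$-curve, as in Remark \ref{r.surfaces}, so it is not globally rigid.

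Let $n\geq6$, and consider a smooth family with one fiber isomorphic to $\Mb_{0,n}$. Let $U\subset\Delta$ be the set where $H^1(\sX_t,T_{\sX_t})=0$. By \cite[Theorem 2.1]{Ha} the given fiber lies over a point of $U$. So the complement of $U$ is discrete and $U$ is connected. The isomorphism class of $\sX_t$ is locally constant on $U$, hence $\sX_t\simeq\Mb_{0,n}$ for all $t\in U$. At the remaining points apply Theorem \ref{t.cover} with $\phi$ the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.birational}]
Put $d=\dim V$ and $n=d+3$. Let
$$\kappa:\Mb_{0,n}\to\BP^d=\BP\big(\C^{n-1}/\C(1,\dots,1)\big)$$
be Kapranov's birational morphism \cite{Ka}, given by $(p_1,\dots,p_{n-1})$. Each $r_{ijk}$ is a ratio of linear forms on this $\BP^d$. For each triple fix a smooth fiber $F_{ijk}$ of $r_{ijk}$ over a point other than $0,1,\infty$. It is mapped by $\kappa$ birationally onto a hyperplane $H_{ijk}$.

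Choose a finite surjective morphism $\psi:V\to\BP^d$; it is flat. After composing $\psi$ with a general automorphism of $\BP^d$, the fiber product
$$S=V\times_{\BP^d}\Mb_{0,n}$$
is smooth by Kleiman's transversality theorem \cite{Kl}, and each $\psi^*H_{ijk}$ is smooth and irreducible by Bertini's theorem.

The projection $\phi:S\to\Mb_{0,n}$ is finite and flat. Hence every component of $S$ dominates $\Mb_{0,n}$, and every component of $\phi^*F_{ijk}$ dominates $F_{ijk}$. Over $M_{0,n}$ the projection $S\to V$ is an open embedding. It follows that $S$ is irreducible and birational to $V$, and that $\phi^*F_{ijk}$ is reduced and irreducible. So $r_{ijk}\circ\phi$ has an integral fiber, and by Stein factorization all its fibers are connected. By Theorem \ref{t.cover}, $S$ is nondeformable.
\end{proof}

\end{document}
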